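\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Rat}{\mathbf{Rat}}
\newcommand{\Map}{\mathbf{Map}}

\title{Spaces of rational maps, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mostovoy's theorem comparing rational and continuous
maps from $\CP^m$ to $\CP^n$. The homogeneous coordinates of a family of maps
are made polynomial one after another, by general position and a simple
property of hyperplane arrangements. No simplicial resolutions, duality or
spectral sequences are needed. The method also gives the statement on homotopy
groups for $m=n$.
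\end{abstract}

\maketitle

\section{Introduction.}

The algebraic maps of a given degree between two projective varieties depend on
finitely many parameters. Nevertheless, they often capture much of the topology
of the space of all continuous maps. The basic example is due to Segal
\cite{Segal}: below dimension $(2n-1)d$, the space of based rational maps
$\CP^1\to\CP^n$ of degree $d$ has the homotopy groups of a component of
$\Omega^2\CP^n$.

Mostovoy \cite{M1} extended this to maps defined on $\CP^m$, and in \cite{M2} he
corrected the proof and improved the range for large degrees. The shortest
version of the argument known to us is that of Mostovoy and Munguia-Villanueva
\cite{MM}, written for toric targets. Kozlowski and Yamaguchi \cite{KY} treat
real projective spaces, and Aumonier \cite{A1,A2} allows any smooth projective
variety as the source. All these works rest on Vassiliev's method \cite{V}. The
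space of continuous maps is approximated by a sequence of complements of
discriminants, and Alexander duality passes to the discriminants. These are
replaced by simplicial resolutions, which are then filtered, truncated and
compared. Our aim is a direct proof that involves none of these steps.

\medskip

Let $1\leqslant m\leqslant n$ and $d\geqslant 0$. Rational maps are understood to
be defined everywhere, and the degree of a map is the integer by which it acts on
$H^2$. Fix a rational map $f$ of degree $d$ from a hyperplane
$\CP^{m-1}\subset\CP^m$ to $\CP^n$. Let $\Map_f$ be the space of continuous maps
$\CP^m\to\CP^n$ of degree $d$ that extend $f$, and $\Rat_f$ the subspace of
rational ones. For $m>1$ the condition on the degree is automatic and
$\Map_f\simeq\Omega^{2m}\CP^n$. For $m=1$ it selects a component of the loop
space. Set
\[ c=2n-2m+1,\qquad N=(d+1)c-1=(d+1)(2n-2m)+d. \]
A map is \emph{$N$-connected} if it is bijective on $\pi_j$ for $j<N$ and
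surjective on $\pi_N$. It is \emph{homology $N$-connected} if the same holds for
integral homology.

\begin{thm}\label{main}
The inclusion $\Rat_f\to\Map_f$ is homology $N$-connected. For $m<n$ it is
$N$-connected.
\end{thm}

This contains the main theorem of \cite{M1}, apart from one borderline case in
which that theorem is false as printed.

\begin{cor}\label{orig}
Let $B=c\left(\lfloor\frac{d+1}{2}\rfloor+1\right)$. The inclusion
$\Rat_f\to\Map_f$ is bijective on $H_j$ for all $j<B$. For $m<n$ it is also
bijective on $\pi_j$ for $j<B$, except when $d=1$, $j=B-1$ and $c\neq 3,7$. In
that case it is surjective but not injective.
\end{cor}

The hyperplane can be dispensed with. Write $\Rat_d\subset\Map_d$ for the spaces
of all rational and all continuous maps $\CP^m\to\CP^n$ of degree $d$.

\begin{thm}\label{free}
Theorem~\ref{main} also holds for the inclusion $\Rat_d\to\Map_d$.
\end{thm}

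For comparison, \cite{MM} gives isomorphisms in homology below dimension $dc-1$
for $\Rat_f$, and \cite{A2} gives them below dimension $N$ for $\Rat_d$.

Here is the idea. Freeze $n$ of the $n+1$ homogeneous coordinates of a map. All
that is required of the remaining one is that it have no zeros on the common zero
set $Z$ of the others, and $Z$ is finite in a generic family. The continuous
functions with this property form a torus up to homotopy, while the polynomials
form the complement of a hyperplane arrangement. By interpolation the two spaces
are equivalent when $Z$ has at most $d$ points, and they always agree up to
dimension $d$. Having more than $d$ points in $Z$ is a condition of codimension
$(d+1)(2n-2m)$. The sum of these two numbers is $N$.

Changing one coordinate at a time is the strategy of the removal of singularities
of Gromov and Eliashberg \cite{GE}. The use of Weierstrass approximation in this
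problem comes from \cite{M1}, and semialgebraic triviality already underlies the
truncated resolutions of \cite{M2,KY}.

Section~\ref{coord} sets up the coordinates, and Section~\ref{arr} contains the
lemma on arrangements. Theorem~\ref{main} and its corollary are proved in
Section~\ref{repl}, and Theorem~\ref{free} in Section~\ref{fr}. In the last
section we add two classical theorems to the argument and remove the restriction
$m<n$.


\section{Coordinates and interpolation.}\label{coord}

Use homogeneous coordinates $(z,t)\in\C^m\times\C$ in which the hyperplane is
$t=0$, and fix forms $f_0,\dots,f_n$ in $z$, of degree $d$, that define $f$. The
hemisphere
\[ D=\{(z,t)\in\C^m\times\R\ :\ |z|^2+t^2=1,\ t\geqslant 0\} \]
is a $2m$-disk. Its projection to $\CP^m$ takes $\partial D$ onto the hyperplane
and identifies the interior $X$ of $D$ with the affine chart $t\neq 0$.

Let $\Omega_f$ be the space of continuous maps $D\to\C^{n+1}\setminus\{0\}$ equal
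to $(f_0,\dots,f_n)$ on $\partial D$. It is homotopy equivalent to
$\Omega^{2m}S^{2n+1}$, and $\Rat_f$ is its subspace of maps given by forms of
degree $d$ in $(z,t)$. Projectivization is a Serre fibration $\Omega_f\to\Map_f$.
It is onto: the obstruction to lifting a map lies in $H^2(D,\partial D)$, so it
vanishes for $m>1$, and for $m=1$ it is the difference between the degree and $d$.
Two lifts differ by a factor $e^u$, for a unique continuous function $u$ vanishing
on $\partial D$. Thus the fibres are contractible, and we may replace $\Map_f$ by
$\Omega_f$.

It is convenient to let the boundary values vary by linear changes of the target.
Let $C$ be the Banach space of pairs $(a,g)$, where $a\in\C^{n+1}$ and $g:D\to\C$
is a continuous function equal to $\sum a_if_i$ on $\partial D$. We denote such a
pair by $g$ alone, and its first entry by $a(g)$. Let $P\subset C$ be the
finite-dimensional subspace where $g$ is a form of degree $d$, that is,
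$g=\sum a_if_i+th$ with $h$ a form of degree $d-1$.

Call $F=(g_0,\dots,g_n)\in C^{n+1}$ \emph{admissible} if the matrix $A$ with rows
$a(g_i)$ is invertible and the $g_i$ have no common zero in $X$. They then have
none in the compact set $D$, so admissibility is an open condition. Let $U_k$ be
the set of admissible tuples in $C^k\times P^{n+1-k}$, so that
\[ U_0\subset U_1\subset\dots\subset U_{n+1}. \]
The map $F\mapsto(A,A^{-1}F)$ is a homeomorphism of pairs
\begin{equation}\label{split}
(U_{n+1},U_0)\cong GL_{n+1}(\C)\times(\Omega_f,\Rat_f).
\end{equation}

\begin{lem}\label{interp}
Let $\delta(g)$ be a non-zero linear function of $a(g)$, and let
$x_1,\dots,x_p\in X$ be distinct. The functionals $\delta(g),g(x_1),\dots,g(x_p)$
are linearly independent on $C$. Any $d+1$ or fewer of them are linearly
independent on $P$.
\end{lem}

\begin{proof}
Elements of $C$ with $a(g)=0$ take arbitrary values at finitely many points of
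$X$, which proves the first claim. In the chart $t=1$, the elements of $P$ with
$a(g)=0$ are the polynomials of degree less than $d$, and these take arbitrary
values at any $d$ points. This settles the collections that contain $\delta$.

It remains to find, for distinct $y_0,\dots,y_d\in\C^m$, an element of $P$ that
vanishes at $y_1,\dots,y_d$ but not at $y_0$. Suppose that the points lie on a
complex line. Some $f_i$ is non-zero in the direction of this line, so its
restriction has degree exactly $d$. Hence the restrictions of the elements of $P$
are all the polynomials of degree at most $d$ on the line, and we are done.
Otherwise, some line through two of $y_1,\dots,y_d$ misses $y_0$. Then $d-1$
affine hyperplanes missing $y_0$ cover $y_1,\dots,y_d$, and we take the product of
their equations.
\end{proof}


\section{Hyperplane arrangements.}\label{arr}

The next lemma is an instance of the usual deletion and restriction argument, see
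\cite{OT}.

\begin{lem}\label{torus}
Let $\lambda=(\lambda_1,\dots,\lambda_r):V\to\C^r$ be a linear map on a
finite-dimensional complex vector space, such that any $d+1$ or fewer of the
$\lambda_i$ are linearly independent. Put $T=(\C^*)^r$ and $M=\lambda^{-1}(T)$.
Then $\lambda:M\to T$ is homology $d$-connected. If $r\leqslant d+1$, it is a
homotopy equivalence.
\end{lem}

\begin{proof}
If $r\leqslant d+1$, then $\lambda$ is onto and $M\cong T\times\ker\lambda$. For
the rest we use induction on $r$, the first assertion being vacuous for $d=-1$.
Let $M'$ and $M''$ be the preimages of
\[ T'=(\C^*)^{r-1}\times\C\qquad\text{and}\qquad T''=(\C^*)^{r-1}\times\{0\}. \]
The inductive hypothesis, applied to $\lambda_1,\dots,\lambda_{r-1}$ on $V$ and on
$\ker\lambda_r$, says that $M'\to T'$ is homology $d$-connected and $M''\to T''$
is homology $(d-1)$-connected. Now $M''$ is a hyperplane section of $M'$ with
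complement $M$, and $\lambda$ identifies its normal bundle with the pullback of
that of $T''$. So $\lambda$ maps the Gysin sequence
\[ H_{j+1}(M')\to H_{j-1}(M'')\to H_j(M)\to H_j(M')\to H_{j-2}(M'') \]
to the same sequence for $T,T',T''$. By the five lemma, $H_j(M)\to H_j(T)$ is
surjective for $j\leqslant d$ and injective for $j<d$.
\end{proof}


\section{Replacing one coordinate.}\label{repl}

We need two standard facts about semialgebraic sets
\cite[Theorems 9.3.2 and 9.2.1]{BCR}. First, the target of a continuous
semialgebraic map has a finite semialgebraic partition such that, over each piece,
the map is semialgebraically homeomorphic to the projection of a product. In
particular, dimensions can be counted fibre by fibre. Second, a compact
semialgebraic set has a semialgebraic triangulation in which finitely many given
semialgebraic subsets are unions of open simplices.

\begin{prop}\label{step}
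$H_q(U_{k+1},U_k)=0$ for $0\leqslant k\leqslant n$ and $q\leqslant N$.
\end{prop}

\begin{proof}
Any class in this group comes from $H_q(K,K_0)$ under a map
$\phi:(K,K_0)\to(U_{k+1},U_k)$, where $K_0\subset K$ are compact polyhedra of
dimension at most $q$ in a Euclidean space. We show that $\phi_*=0$. Write
$\phi(s)=(G_s,g_s)$, where $g_s\in C$ is the coordinate with index $k$ and
$G_s\in C^k\times P^{n-k}$ is the tuple of the other $n$ coordinates. Then
$g_s\in P$ for $s\in K_0$. Since admissibility is open, a small perturbation of
$G:K\to C^k\times P^{n-k}$ changes $\phi$ by a linear homotopy of maps of pairs.

\smallskip\noindent\emph{Step 1: general position.}
By the Weierstrass theorem we may assume that $G_s(x)$ and the vectors $a(G_s)$
are polynomial in the real coordinates of $s$ and $x$. Indeed, for a $P$-valued
coordinate we approximate its coefficients. A $C$-valued one has the form
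$\sum a_i(s)f_i+u(s,x)$ with $u=0$ where $t=0$. Here $u$ is uniformly close to
$t\cdot u/(t+\epsilon)$ for small $\epsilon>0$, and we approximate the $a_i$ and
$u/(t+\epsilon)$.

For $v\in P^n$ put
\[ J_v=\{(s,x_0,\dots,x_d)\in K\times X^{d+1}\ :\ \text{the $x_i$ are distinct
zeros of } G_s+v\}. \]
By Lemma~\ref{interp}, a given $(s,x_0,\dots,x_d)$ with distinct $x_i$ imposes
$2n(d+1)$ independent real conditions on $v$. So the set of all pairs consisting
of $v$ and a point of $J_v$ has dimension at most
\[ q+2m(d+1)+\dim_\R P^n-2n(d+1)\leqslant\dim_\R P^n+d. \]
Hence $\dim J_v\leqslant d$ for some arbitrarily small $v$. Replacing $G$ by $G+v$,
we may assume that
\begin{equation}\label{gp}
\dim J_0\leqslant d.
\end{equation}
The zero set $Z_s\subset X$ of each $G_s$ is then finite. For otherwise it would
have positive dimension, and its $(d+1)$-tuples of distinct points would violate
(\ref{gp}).

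\smallskip\noindent\emph{Step 2: the choices for the remaining coordinate.}
Put
\[ E=\{(s,g)\in K\times C\ :\ (G_s,g)\text{ is admissible}\},\qquad
M=E\cap(K\times P), \]
and let a subscript denote the part lying over a subset of $K$. The sets $M$ and
$\{(s,x):x\in Z_s\}$ are semialgebraic. Triangulate $K$ so that $K_0$ is a
subcomplex and both sets are products over the interior $\sigma^\circ$ of each
simplex $\sigma$. We claim that
\begin{equation}\label{carrier}
H_i(E_\sigma,M_\sigma)=0\qquad\text{for }i=\dim\sigma.
\end{equation}

Over $\sigma^\circ$ the set $Z_s$ consists of points $x_1(s),\dots,x_p(s)$
depending continuously on $s$. If $i>d$, then $p\leqslant d$ by (\ref{gp}). Let
$\delta_s(g)$ be the determinant of the matrix $A$ of the tuple $(G_s,g)$. It is
linear in $a(g)$, and $\delta_s(g_s)\neq 0$. The tuple $(G_s,g)$ is admissible
exactly when
\[ \lambda_s(g)=\bigl(\delta_s(g),\,g(x_1(s)),\dots,g(x_p(s))\bigr) \]
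lies in $T=(\C^*)^{p+1}$. By Lemma~\ref{interp} the maps $\lambda_s:C\to\C^{p+1}$
are onto. They have linear right inverses depending continuously on $s$, first
locally and then, by a partition of unity, over all of $\sigma^\circ$. Therefore
$(s,g)\mapsto(s,\lambda_s(g))$ is a homotopy equivalence
$E_{\sigma^\circ}\to\sigma^\circ\times T$. Also
$M_{\sigma^\circ}\cong\sigma^\circ\times M_s$ for any $s\in\sigma^\circ$. So, up to
homotopy, the inclusion $M_{\sigma^\circ}\to E_{\sigma^\circ}$ is the map
$\lambda_s:M_s\to T$. By Lemmas~\ref{interp} and~\ref{torus}, this map is homology
$d$-connected, and it is a homotopy equivalence if $i>d$. In either case
$H_i(E_{\sigma^\circ},M_{\sigma^\circ})=0$.

Since $E_\sigma$ is open in $\sigma\times C$, any compact subset of it can be
pushed into $E_{\sigma^\circ}$ by moving $s$ slightly towards the barycentre and
keeping $g$ fixed. Points of $M$ stay in $M$, and (\ref{carrier}) follows.

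\smallskip\noindent\emph{Step 3: induction over the simplices.}
The map $\phi$ factors through $\gamma:(K,K_0)\to(E,M)$, $\gamma(s)=(s,g_s)$. Order
the vertices of $K$, so that $\gamma$ takes each simplex $\sigma$ to a singular
simplex $\gamma(\sigma)$ in $E_\sigma$. By induction on $\dim\sigma$, choose
relative singular chains $\eta(\sigma)$ of $(E_\sigma,M_\sigma)$, equal to zero for
$\sigma\subset K_0$, with
\[ \partial\eta(\sigma)=\gamma(\sigma)-\eta(\partial\sigma). \]
This is possible by (\ref{carrier}), as the right-hand side is a relative cycle of
$(E_\sigma,M_\sigma)$ of dimension $\dim\sigma$. Then $\eta$ is a chain homotopy
from $\gamma$ to zero, and $\phi_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{step}, $H_q(U_{n+1},U_0)=0$ for $q\leqslant N$. By
(\ref{split}), the pair $(\Omega_f,\Rat_f)$ is a retract of $(U_{n+1},U_0)$. This
proves the statement on homology.

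Let $m<n$. Then $\Omega_f\simeq\Omega^{2m}S^{2n+1}$ is simply connected. So is
$\Rat_f$, since it is obtained from the affine space of tuples $(f_i+th_i)$ by
removing those with a common zero, a closed semialgebraic set of real codimension
at least $2(n+1)-2m\geqslant 4$. The relative Hurewicz theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{orig}]
For $d\geqslant 2$ we have $B\leqslant dc\leqslant N$, and Theorem~\ref{main} gives
everything. For $d\leqslant 1$ we have $B=N+1$, and only injectivity in dimension
$N$ is in question. If $d=0$, then $\Rat_f$ is a point and injectivity is clear.

If $d=1$, then $N=2c-1$, and $\Rat_f$ consists of the maps $f(z)+tw$ with
$w\in\C^{n+1}\setminus f(\C^m)$. Thus $\Rat_f\simeq S^c$. For $c>1$ the group
$H_{2c-1}(S^c)$ vanishes. For $c=1$ we have a surjection from $H_1(S^1)=\Z$ to
$H_1(\Omega^{2m}S^{2m+1})=\Z$, which must be bijective.

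Finally, let $d=1$ and $m<n$. On $\pi_N$ we have a surjection from
$\pi_{2c-1}(S^c)$ to the stable stem $\pi^s_{c-1}$. For $c=3,7$ both groups have
order two \cite{Toda}. For other $c$ the Whitehead square of the identity of $S^c$
is non-zero \cite{Adams}, and it dies in any loop space. For example, $m=1$, $n=3$
gives $\pi_9(S^5)=\Z/2\to\pi_{11}(S^7)=0$.
\end{proof}


\section{Free maps.}\label{fr}

Theorem~\ref{free} has the same proof, without the matrix $A$. Let $C$ now be the
space of continuous functions on $S^{2m+1}$ with $g(\zeta x)=\zeta^dg(x)$ for
$|\zeta|=1$, and $P$ the space of forms of degree $d$. Let $X$ be the set of unit
vectors whose last non-zero coordinate is real and positive. It is semialgebraic of
dimension $2m$ and maps bijectively to $\CP^m$. A tuple is admissible if it has no
common zero.

Omit $\delta$ everywhere. Lemma~\ref{interp} holds, as one sees from products of
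$d$ linear forms. In Step~1, a polynomial approximation is brought back into $C$ by
averaging $\zeta^{-d}g(\zeta x)$ over the circle. Nothing else changes, and
$H_q(U_{n+1},U_0)=0$ for $q\leqslant N$. If $m<n$, then $U_0$ is simply connected by
the same count of codimension. So is $U_{n+1}$, the space of sections of a bundle
over $\CP^m$ with $2n$-connected fibre. In this case, therefore, $U_0\to U_{n+1}$
is $N$-connected.

Both conclusions pass to the quotients by the scalars $\C^*$, the first by the
Gysin sequence of the pair and the second by the homotopy sequence. We have
$U_0/\C^*=\Rat_d$. The map $U_{n+1}\to\Map_d$ is a Serre fibration whose fibre, the
space of maps $\CP^m\to\C^*$, deformation retracts to the constants. Hence
$U_{n+1}/\C^*\to\Map_d$ is a weak equivalence, and Theorem~\ref{free} follows.


\section{Concluding remarks.}

For $m=n$ the spaces are not simply connected. The statement on homotopy groups in
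this case was predicted at the end of \cite{M1}, and the same question for general
sources is raised in \cite{A2}. With the proof above it becomes a question about
arrangements, whose answer is classical.

\begin{thm}\label{equal}
The inclusions $\Rat_f\to\Map_f$ and $\Rat_d\to\Map_d$ are $N$-connected for $m=n$
as well.
\end{thm}

\begin{proof}
We first show that the map $M\to T$ of Lemma~\ref{torus} is $d$-connected. We may
assume that $r>d+1$ and $d\geqslant 1$. Let $L\subset V$ be a generic affine
subspace of complex dimension $d$. Since $M$ is the complement of a hypersurface,
the Lefschetz theorem of Hamm and L\^e \cite{HL} says that $L\cap M\to M$ is
$d$-connected. The $r$ hyperplanes cut out on $L$ are in general position: any $d$
of them meet in one point and no $d+1$ of them meet. Small loops around them map to
generators of $\pi_1(T)=\Z^r$. For $d\geqslant 2$, Hattori's theorem \cite{Hattori}
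says that the complement of such an arrangement has $\pi_1=\Z^r$ and $\pi_j=0$ for
$1<j<d$. Thus $L\cap M\to T$ is $d$-connected for all $d\geqslant 1$, and hence so
is $M\to T$.

Now repeat the proof of Proposition~\ref{step}, with $K$ a $q$-dimensional cube and
$K_0$ its boundary. Step~2 shows that $(E_\sigma,M_\sigma)$ is
$(\dim\sigma)$-connected. So $\gamma$ can be deformed into $M$ relative to $K_0$,
one simplex at a time, with the image of each $\sigma$ staying in $E_\sigma$. Thus
every inclusion $U_k\to U_{k+1}$ is $N$-connected, and we conclude as before.
\end{proof}


\end{document}
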